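\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\de}{\partial}
\newcommand{\K}{K\"{a}hler}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Pseudoconvex domains are not relatives of flat spaces]
{Bounded Lipschitz pseudoconvex domains are not relatives of definite or
indefinite flat spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded pseudoconvex domain with Lipschitz boundary or, more
generally, a bounded domain with positive hyperconvexity index. We show that
$\Omega$, with its Bergman metric, shares no \K\ submanifold with a finite
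dimensional definite or indefinite complex Euclidean space, nor with the
product of such a space with arbitrarily rescaled projective spaces. The
statement is local, and the Bergman kernel need not be explicit or algebraic.
It extends a theorem proved by Huang and Yuan for bounded symmetric domains.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two \K\ manifolds are {\em relatives} if some \K\ manifold of positive
dimension admits a holomorphic isometric immersion into each of them. The
manifold may be taken to be a small disc, so the notion is local. The term is
due to A. J. Di Scala and A. Loi \cite{DL}, and the subject goes back to
E. Calabi \cite{Cal} and to M. Umehara \cite{U1}, who showed that finite
dimensional complex space forms with curvatures of different signs are never
relatives.

Let $\Omega\subset\C^n$ be a bounded domain with Bergman kernel $K(x,y)$ and
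Bergman metric $\omega_\Omega=\frac i2\de\bar\de\log K(x,x)$. It is proved in
\cite{DL} that $\Omega$ is not a relative of a projective manifold with the
metric induced by the Fubini--Study one. The corresponding problem for flat
space is harder:
\begin{center}
{\em can $(\Omega,\omega_\Omega)$ be a relative of $\C^N$?}
\end{center}
X. Huang and Y. Yuan \cite{HY} gave a negative answer for bounded symmetric
domains. Their result was extended to Cartan--Hartogs domains \cite{CN}, to the
symmetrized polydisc \cite{STT}, to domains with Nash algebraic Bergman kernel
\cite{CH} and to homogeneous bounded domains \cite{LM2,LM3}; see \cite{CHW} for
recent work. These proofs depend on a formula for the kernel or on its
algebraicity, and both are exceptional. For instance, a smoothly bounded
strictly pseudoconvex domain in $\C^2$ with algebraic Bergman kernel is
biholomorphic to the ball \cite{EXX}.

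Here we answer the question under a mild assumption on the boundary alone. Let
$\delta$ be the Euclidean distance to $\de\Omega$. Following B.-Y. Chen
\cite{Chen}, we say that $\Omega$ has {\em positive hyperconvexity index} if
there are a plurisubharmonic function $\psi$ on $\Omega$ and $\alpha,C>0$ with
\begin{equation}\label{index}
-C\delta^\alpha\leq\psi<0 .
\end{equation}
As second manifold we take
\begin{equation}\label{target}
T=\C^N\times\CP^{d_1}\times\dots\times\CP^{d_k},\qquad
\omega_T=\frac i2\de\bar\de\Big([u,u]+\sum_{l=1}^k\mu_l\log|a_l|^2\Big),
\end{equation}
where $N,k\geq0$, $[u,v]=\sum_j\pm u_j\bar v_j$ has any signature, the $a_l$
are homogeneous coordinates and the $\mu_l$ are nonzero real numbers. We write
$\Delta$ for the unit disc.

\begin{theor}\label{main}
Let $\Omega$ be a bounded domain with positive hyperconvexity index. If
$\gamma:\Delta\to\Omega$ and $\xi:\Delta\to T$ are holomorphic maps with
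$\gamma^*\omega_\Omega=\xi^*\omega_T$, then $\gamma$ is constant. In particular
$(\Omega,\omega_\Omega)$ and $(T,\omega_T)$ are not relatives.
\end{theor}

The disc $\gamma(\Delta)$ may be arbitrarily small, and nothing is assumed
about its continuation towards $\de\Omega$. The dimensions are arbitrary, and
the $\mu_l$ may be negative or irrational.

P. Harrington \cite{Har} proved that \eqref{index} holds on every bounded
pseudoconvex domain with Lipschitz boundary. Taking $k=0$ we obtain the result
in the title. To our knowledge it is new already for strictly pseudoconvex
domains with real analytic boundary.

\begin{cor}
A bounded pseudoconvex domain with Lipschitz boundary, endowed with its Bergman
metric, is not a relative of any definite or indefinite complex Euclidean space
of finite dimension.
\end{cor}

An invariant \K\ form on a flag manifold is a positive linear combination of
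pull-backs of Fubini--Study forms. This gives the next statement; for
homogeneous domains compare \cite{LM3}.

\begin{cor}
Let $\Omega$ be as in Theorem \ref{main}. Let $Y$ be a flag manifold with any
invariant \K\ metric, or a projective manifold with any positive multiple of
the induced metric. Then $\Omega$ is not a relative of $\C^N\times Y$.
\end{cor}

By the Weierstrass representation, a minimal surface in $\R^m$ is locally
isometric to a holomorphic curve in $\C^m$. Hence:

\begin{cor}
Let $\Omega$ be as in Theorem \ref{main}. No holomorphic curve in
$(\Omega,\omega_\Omega)$ is locally isometric to a minimal surface in $\R^m$,
for any $m$.
\end{cor}

The condition $N<\infty$ is necessary, because the Poincar\'e disc embeds in
$\ell^2$ \cite{Cal}. Some condition on $\Omega$ is necessary too, because the
unbounded Fock--Bargmann--Hartogs domains are relatives of flat space
\cite[Corollary 3]{CHW}. We do not decide the question for bounded domains
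that fail \eqref{index} in every realization. For these the criteria quoted
above remain the only ones known to us.

\vskip 0.3cm

Our method is modelled on the one used by A. Loi and R. Mossa
\cite[Theorem 2.1]{LM1} to study \K--Ricci solitons, itself inspired by
\cite{HY}. They polarize an identity involving the exponential of a quotient of
elements of the Umehara algebra. They then extend it from the given germ to a
larger variety, on which the unknown holomorphic functions become coordinates.
There it fails, since the exponential of a nonconstant Nash function is not a
product of powers of Nash functions. We polarize and extend in the same way,
using the analytic closure of the germ. Nash functions are no longer available,
and the last step is replaced by a comparison of growth. Near the boundary of
$\Omega$, at level $\varepsilon$, the finite dimension of $T$ allows only a
power of $\log(1/\varepsilon)$ essentially different values of the diastasis,
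whereas the Bergman kernel requires a power of $1/\varepsilon$. The latter fact
is Theorem \ref{key}, proved in Section 2. Theorem \ref{main} is deduced from
it in Section 3.

\section{The Bergman kernel and Jensen measures}

In this section $\Omega$ satisfies \eqref{index}, so it is hyperconvex. After a
dilation we assume that its diameter is at most $1$. The pluricomplex Green
function with pole $w\in\Omega$ is
$$g_w=\sup\{v \mid v<0 \text{ plurisubharmonic on }\Omega,\
v\leq\log|\cdot-w|+O(1)\}.$$
It satisfies
\begin{equation}\label{green}
\log|z-w|\leq g_w(z)\leq\log\frac{|z-w|}{\delta(w)} .
\end{equation}
By J.-P. Demailly \cite{Dem}, $g_w$ is plurisubharmonic, tends to $0$ at
$\de\Omega$, and $(z,w)\mapsto e^{g_w(z)}$ is continuous. Moreover, with
$dd^c=\frac i\pi\de\bar\de$ and $j>0$, the measure $(dd^c\max\{g_w,-j\})^n$ is
a probability measure carried by $\{g_w=-j\}$.

Fix $x_0\in\Omega$ and put $\rho=g_{x_0}$. A {\em Jensen measure} for $x_0$ is
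a compactly supported probability measure $\nu$ on $\Omega$ such that
$v(x_0)\leq\int v\,d\nu$ for all plurisubharmonic $v$. The letter $C$ denotes
positive constants that depend only on $\Omega$ and $x_0$ and may change from
line to line.

\begin{theor}\label{key}
For all sufficiently small $\varepsilon>0$, every Jensen measure $\nu$ for
$x_0$ carried by $\{\rho=-\varepsilon\}$ and every holomorphic
$f\in L^2(\Omega)$,
\begin{equation}\label{carleson}
\int\frac{|f(x)|^2}{K(x,x)}\,d\nu(x)\leq
C\varepsilon^{\frac1{3n}}\int_\Omega|f|^2dV .
\end{equation}
\end{theor}

\begin{remark}
For $f=K(\cdot,y)/\sqrt{K(y,y)}$ the integrand on the left is $e^{-D(x,y)}$,
where $D$ is Calabi's diastasis of $\omega_\Omega$. So \eqref{carleson} says
that a set of bounded diastasis has $\nu$-measure $O(\varepsilon^{1/3n})$.
Lemmas \ref{three} and \ref{uniform} below are variants of estimates of
Z. B{\l}ocki \cite{B2} and B.-Y. Chen \cite{Chen}. We prove them in the form
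that we need.
\end{remark}

We use two known inequalities.

\begin{lem}\label{known}
\begin{itemize}
\item[(a)] {\rm (\cite[Proposition 3.6]{Her}, see also \cite{BL})} The Bergman
kernel of $\{g_x<-1\}$ at $(x,x)$ is at most $CK(x,x)$. Hence, for every
$x\in\Omega$ and every holomorphic $f\in L^2(\Omega)$,
$$|f(x)|^2\leq CK(x,x)\int_{\{g_x<-1\}}|f|^2dV .$$
\item[(b)] {\rm (\cite{B1})} If $u,v$ are bounded negative plurisubharmonic
functions on $\Omega$ and $v\to0$ at $\de\Omega$, then
$$\int_\Omega|v|^n(dd^cu)^n\leq
n!\,\|u\|_\infty^{n-1}\int_\Omega|u|\,(dd^cv)^n .$$
\end{itemize}
\end{lem}

\begin{lem}\label{three}
Let $w\in\Omega$ and $r>0$.
\begin{itemize}
\item[(a)] If $v<0$ is plurisubharmonic on $\Omega$ and $v\leq-m<0$ on a ball
$B(w,2r)\subset\Omega$, then $|g_w|\leq m^{-1}\log(1/r)\,|v|$ outside
$\overline B(w,r)$.
\item[(b)] Suppose $r\leq\delta(w)^2/9$ and let
$\eta=\sup_{\{\delta\leq r\}}|g_w|$. If $2\eta\leq t\leq1$ and $g_w(z)\leq-t$,
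then $B(z,r)\subset\Omega$ and $g_w\leq-t/4$ on $B(z,r)$.
\item[(c)] Under the assumptions of {\rm (b)},
$t^n\leq4^nn!\,\big(\log(2/r)\big)^{n-1}|g_z(w)|$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $v'=m^{-1}\log(1/r)\,v$. On $B(w,2r)\setminus B(w,r)$ we have
$v'\leq\log r\leq\log|\cdot-w|$. So the function equal to $\log|\cdot-w|$ on
$B(w,2r)$ and to $\max\{v',\log|\cdot-w|\}$ outside $\overline B(w,r)$ competes
in the definition of $g_w$.

(b) Since $t>\eta$ we have $\delta(z)>r$. Fix $|\zeta|<r$ and let
$$G=\{\delta>r\}\setminus\overline B(w,2r),\qquad v=2g_w(\cdot+\zeta)-\eta .$$
On $\{\delta=r\}$ we have $v<-\eta\leq g_w$. On $\de B(w,2r)$, \eqref{green}
gives $v\leq2\log(3r/\delta(w))\leq\log r\leq g_w$. Hence the function equal to
$\max\{v,g_w\}$ on $G$ and to $g_w$ elsewhere competes in the definition of
$g_w$, and $v\leq g_w$ on $G$. If $z\in G$ this gives
$g_w(z+\zeta)\leq(\eta-t)/2\leq-t/4$. If $|z-w|\leq2r$, then
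$g_w(z+\zeta)\leq\log(3r/\delta(w))<-1$ by \eqref{green}.

(c) Apply Lemma \ref{known} (b) to $u=\max\{g_z,\log(r/2)\}$ and
$v=\max\{g_w,-j\}$, with $j\geq1$. By \eqref{green} the probability measure
$(dd^cu)^n$ is carried by $\overline B(z,r/2)$, where $|v|\geq t/4$ by (b). The
probability measure $(dd^cv)^n$ is carried by $\overline B(w,e^{-j})$. Let
$j\to\infty$ and use $|u(w)|\leq|g_z(w)|$.
\end{proof}

\begin{lem}\label{uniform}
Let $\tau>0$ be sufficiently small, $\ell=\log(1/\tau)$, and let $w\in\Omega$
satisfy $\rho(w)\leq-\tau$. Then:
\begin{itemize}
\item[(a)] $\delta(w)\geq C^{-1}\tau^{1/\alpha}$;
\item[(b)] $|g_w(z)|\leq C\ell\,|\rho(z)|/\tau$ whenever $\rho(z)>-\tau/4$;
\item[(c)] if $\tau\leq t\leq1$ and $g_w(z)\leq-t$, then
$t^n\leq C\ell^{\,n-1}|g_z(w)|$.
\end{itemize}
\end{lem}

\begin{proof}
Lemma \ref{three} (a), with $v=\psi$ and pole $x_0$, gives a constant $C_1$
such that $|\rho|\leq C_1\delta^\alpha$ near $\de\Omega$. Put
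$r=(\tau/2C_1)^{1/\alpha}$. For small $\tau$, Lemma \ref{three} (b) applies
with pole $x_0$ and $t=\tau$. It shows that $B(w,r)\subset\Omega$ and that
$\rho\leq-\tau/4$ on $B(w,r)$. This proves (a), and (b) follows from Lemma
\ref{three} (a) with $v=\rho$ and radius $r/2$.

Now put $r'=\tau^{3/\alpha}$. For small $\tau$ we have
$r'\leq\delta(w)^2/9$ by (a). On $\{\delta\leq r'\}$ we have
$|\rho|\leq C_1\tau^3$, so $|g_w|\leq C\ell\tau^2\leq\tau/2$ there by (b). Thus
Lemma \ref{three} (c) applies with radius $r'$ and gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $L=\log(1/\varepsilon)$ and, for $y\in\Omega$,
$$E_y=\{x\in\Omega\mid\rho(x)=-\varepsilon,\ g_x(y)<-1\}.$$
By Lemma \ref{known} (a) and Fubini's theorem, the left side of
\eqref{carleson} is at most $C\int_\Omega|f(y)|^2\nu(E_y)\,dV(y)$. It is
therefore enough to prove that $\nu(E_y)\leq C\varepsilon^{1/3n}$ for all $y$.

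We may assume $E_y\neq\emptyset$. Lemma \ref{uniform} (c), with $w=x$, $z=y$,
$\tau=\varepsilon$ and $t=1$, gives
\begin{equation}\label{lower}
|g_y(x)|\geq C^{-1}L^{1-n},\qquad x\in E_y .
\end{equation}
If $\rho(y)\leq-\sqrt\varepsilon$, then Lemma \ref{uniform} (b), with $w=y$ and
$\tau=\sqrt\varepsilon$, gives $|g_y|\leq CL\sqrt\varepsilon$ on $E_y$. For
small $\varepsilon$ this contradicts \eqref{lower}. So $\tau:=|\rho(y)|$ is
less than $\sqrt\varepsilon$.

Let $t=\min\{|g_y(x_0)|,1\}$. Either $t<\tau$, or Lemma \ref{uniform} (c) with
$w=y$ and $z=x_0$ gives $t^n\leq C\tau\big(\log(1/\tau)\big)^{n-1}$. In both
cases $t^n\leq C\sqrt\varepsilon\,L^{n-1}$. In particular $t<1$, and so
$|g_y(x_0)|\leq CL\,\varepsilon^{1/2n}$.

Since $g_y$ is negative and plurisubharmonic, \eqref{lower} and the Jensen
property yield
$$\nu(E_y)\leq CL^{n-1}\int|g_y|\,d\nu\leq CL^{n-1}|g_y(x_0)|
\leq CL^n\varepsilon^{1/2n}\leq C\varepsilon^{1/3n}.\qedhere$$
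\end{proof}

\section{Proof of Theorem \ref{main}}

Write points of $\Omega\times T$ as $p=(x,u,a)$ with $a=(a_1,\dots,a_k)$, and
let $\langle\cdot,\cdot\rangle$ be the standard Hermitian product. Calabi's
diastasis functions \cite{Cal} of $\Omega$ and $T$ are
\begin{align*}
D^\Omega(x,x')&=\log\frac{K(x,x)K(x',x')}{|K(x,x')|^2},\\
D^T\big((u,a),(u',a')\big)&=[u-u',u-u']
+\sum_l\mu_l\log\frac{|a_l|^2|a'_l|^2}{|\langle a_l,a'_l\rangle|^2}.
\end{align*}
We compare them through the symmetric function
$$\Psi(p,p')=\log|K(x,x')|-\operatorname{Re}[u,u']
-\sum_l\mu_l\log\frac{|\langle a_l,a'_l\rangle|}{|a_l||a'_l|}.$$
It is real analytic where
$Q(p,p')=K(x,x')\prod_l\langle a_l,a'_l\rangle$ does not vanish, and
\begin{equation}\label{PsiD}
\Psi(p,p)+\Psi(p',p')-2\Psi(p,p')=D^\Omega(x,x')-D^T\big((u,a),(u',a')\big).
\end{equation}

Let $\gamma$ and $\xi=(h,f_1,\dots,f_k)$ be as in Theorem \ref{main}, with each
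$f_l$ lifted to $\C^{d_l+1}$. By Umehara's normal form \cite{U2}, after
changing $N$ and the signature we may assume that $h(0)=0$ and that the
components of $h$ are linearly independent. After lowering $d_l$ we may assume
that $f_l(\Delta)$ spans $\C^{d_l+1}$. Neither change affects $\xi^*\omega_T$.
Put $p_0=(\gamma,\xi):\Delta\to\Omega\times T$ and $\Delta'=\{|w|<1/2\}$, and
let $dA$ be the area measure. From now on constants may also depend on these
data.

\begin{remark}\label{compact}
If a family of holomorphic (or antiholomorphic) functions $F$ on $\Delta$ is
compact for locally uniform convergence and does not contain $0$, then
$\int_{\Delta'}\big|\log|F|\big|\,dA$ is bounded on the family. This is a
standard consequence of the Poisson--Jensen formula.
\end{remark}

The next proposition replaces the given germ by a curve that is proper in
$\Omega$. It is valid on every bounded domain. The use of an analytic closure
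to continue an isometry follows N. Mok \cite{Mok}.

\begin{prop}\label{extend}
If $\gamma$ is not constant, there are a connected Riemann surface $S$ and a
holomorphic map $q=(X,U,A):S\to\Omega\times T$ with the following properties.
\begin{itemize}
\item[(a)] If $s,t\in S$ and $\langle A_l(s),A_l(t)\rangle\neq0$ for all $l$,
then
$$D^\Omega\big(X(s),X(t)\big)=D^T\big((U,A)(s),(U,A)(t)\big).$$
\item[(b)] For every $s\in S$ the function $K(X(s),\gamma(\cdot))$ is not
identically zero, and
$$|U(s)|\leq C+C\int_{\Delta'}\big|\log|K(X(s),\gamma(w))|\big|\,dA(w).$$
\item[(c)] $X:S\to\Omega$ is nonconstant and proper.
\end{itemize}
\end{prop}

Let $W$ be the smallest closed analytic subset of $\Omega\times T$ that
contains $p_0(\Delta)$. It is irreducible. Let $\pi:W\to\Omega$ be the
projection.

\begin{lem}\label{closure}
\begin{itemize}
\item[(a)] If $x\in\Omega$ lies in the closure of $\pi(W)$, then
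$K(\gamma(\cdot),x)\not\equiv0$. Consequently $Q(p_0(\cdot),p)\not\equiv0$ for
all $p\in W$.
\item[(b)] Let $q$ be a holomorphic curve in $W$ with local parameter $t$. For
fixed $t$ consider the function $\theta(p)=\de_{\bar t}\Psi(p,q(t))$, defined
where $Q(p,q(t))\neq0$. If $\theta$ is constant along $p_0$, then it is
constant on $W$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Otherwise the holomorphic function $K(\pi(\cdot),x)$ vanishes on
$p_0(\Delta)$, hence on $W$. By continuity $K(x,x)=0$, which is impossible on a
bounded domain. The second claim follows because $f_l(\Delta)$ spans
$\C^{d_l+1}$.

(b) Write $q=(X,U,A)$. Up to a term independent of $p$,
$$2\theta(p)=\frac{\de_{\bar t}K(x,X(t))}{K(x,X(t))}-[u,U'(t)]
-\sum_l\mu_l\frac{\langle a_l,A_l'(t)\rangle}{\langle a_l,A_l(t)\rangle}.$$
So, if $c$ is the value of $\theta$ along $p_0$, then
$(\theta-c)\,Q(\cdot,q(t))$ is a holomorphic section of
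$\mathcal O(1,\dots,1)$ over $\Omega\times T$. It vanishes on $p_0(\Delta)$,
hence on $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
Since $\pi$ is not constant, there are a regular point $p_*\in W$ and a tangent
line to $W$ at $p_*$ on which $d\pi\neq0$. Regard $\Omega\times T$ as a locally
closed submanifold of a projective space. Cut $W$ with a linear subspace that
is transverse to it at $p_*$ and meets $T_{p_*}W$ in that line. The irreducible
component of the intersection through $p_*$ is a closed curve in $W$. Let
$q=(X,U,A):S\to W$ be its normalization. Then $q$ is proper and $X$ is not
constant.

All the identities below hold off the zero set of $Q$. The function
$\de_z\de_{\bar w}\Psi(p_0(z),p_0(w))$ is meromorphic in $(z,\bar w)$. It
vanishes for $z=w$, because $\gamma^*\omega_\Omega=\xi^*\omega_T$, so it
vanishes identically. By Lemma \ref{closure} (b),
\begin{equation}\label{first}
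\de_{\bar w}\Psi(p,p_0(w))\ \text{ does not depend on }p\in W .
\end{equation}
In particular $\de_t\de_{\bar w}\Psi(q(t),p_0(w))=0$. Since $\Psi$ is real and
symmetric, also $\de_w\de_{\bar t}\Psi(p_0(w),q(t))=0$. A second application of
Lemma \ref{closure} (b) gives
\begin{equation}\label{second}
\de_s\de_{\bar t}\Psi(q(s),q(t))=0 .
\end{equation}

(a) The form of $\Psi$ shows that $\de_s\de_t\Psi(q(s),q(t))=0$. Together with
\eqref{second}, this says that near each point of the diagonal
$\Psi(q(s),q(t))$ is the sum of a function of $s$ and a function of $t$. By
symmetry the left side of \eqref{PsiD} vanishes there. It is real analytic on
the connected set $\{Q(q(s),q(t))\neq0\}$, so it vanishes on that set. Now (a)
follows from the continuity of $e^{-D^\Omega}$.

(b) The first claim is Lemma \ref{closure} (a). Put
$\beta(w)=\Psi(p_*,p_0(w))$, which is integrable on $\Delta'$. For fixed $s$,
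the real function $\Psi(q(s),p_0(w))-\beta(w)$ is defined off a discrete subset
of $\Delta$, and by \eqref{first} it is equal to a constant $c(s)$. That is,
\begin{equation}\label{linear}
\operatorname{Re}[U(s),h(w)]=\log|K(X(s),\gamma(w))|
-\sum_l\mu_l\log\frac{|\langle A_l(s),f_l(w)\rangle|}{|A_l(s)||f_l(w)|}
-\beta(w)-c(s).
\end{equation}
The function $1$ and the real and imaginary parts of the components of $h$ are
linearly independent over $\R$. Hence there are bounded real functions
$\sigma_1,\dots,\sigma_{2N}$ on $\Delta'$, with $\int\sigma_j\,dA=0$, such that
the vectors $v_j=\int h\,\sigma_j\,dA$ form a real basis of $\C^N$. Integrate
\eqref{linear} against $\sigma_j$. The term $c(s)$ disappears. The sum over $l$
contributes a quantity bounded independently of $s$, by Remark \ref{compact}
and the compactness of $\CP^{d_l}$. So each $|\operatorname{Re}[U(s),v_j]|$ is
at most the right side of (b). Since $[\cdot,\cdot]$ is nondegenerate, (b)
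follows.

(c) Let $X(s)$ range in a compact subset of $\Omega$. By Lemma \ref{closure}
(a), Remark \ref{compact} and (b), $U(s)$ stays bounded. So $q(s)$ ranges in a
compact subset of $\Omega\times T$, and $s$ ranges in a compact subset of $S$
because $q$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\gamma$ is not constant, and let $q=(X,U,A)$ be given by
Proposition \ref{extend}. Fix $s_0\in S$, and use the notation of Section 2
with $x_0=X(s_0)$. Let $\varepsilon>0$ be small and put
$L=\log(1/\varepsilon)$.

Since $X$ is proper, the component $S_\varepsilon$ of
$\{\rho\circ X<-\varepsilon\}$ that contains $s_0$ is relatively compact in
$S$. The surface $S$ is not compact, because $X$ is not constant. Let $\lambda$
be the harmonic measure of $S_\varepsilon$ at $s_0$. It is a probability
measure on $\de S_\varepsilon$, and $v(s_0)\leq\int v\,d\lambda$ for every
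subharmonic function $v$ on $S$. Hence $\nu=X_*\lambda$ is a Jensen measure for
$x_0$ carried by $\{\rho=-\varepsilon\}$.

We first bound $U$ on a set of large measure. On any domain
$K(x,x)\leq C\delta(x)^{-2n}$. By Lemma \ref{uniform} (a) and the
Cauchy--Schwarz inequality,
$$\log|K(x,\gamma(w))|\leq CL\qquad
\text{for }\rho(x)=-\varepsilon,\ w\in\Delta'.$$
Since $|\log r|=2\log^+r-\log r$ and $\log|K(\cdot,\gamma(w))|$ is
plurisubharmonic,
$$\int\big|\log|K(x,\gamma(w))|\big|\,d\nu(x)\leq
CL-\log|K(x_0,\gamma(w))| .$$
The last term is integrable over $\Delta'$. So Proposition \ref{extend} (b)
gives $\int|U|\,d\lambda\leq C_2L$, with $C_2$ independent of $\varepsilon$.
Therefore
\begin{equation}\label{half}
\lambda\{|U|\leq2C_2L\}\geq\tfrac12 .
\end{equation}

Next we use that $T$ has finite dimension. The subset $\{|u|\leq2C_2L\}$ of $T$
is covered by at most $CL^{2N}$ Borel sets such that any two points of the same
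set satisfy
$$|u-u'|\leq1,\qquad
|\langle a_l,a'_l\rangle|^2\geq\tfrac12|a_l|^2|a'_l|^2\quad(l=1,\dots,k).$$
For two such points $D^T\leq C_3:=1+\sum_l|\mu_l|\log2$. By \eqref{half} there
is a set $E\subset\de S_\varepsilon$, with $\lambda(E)\geq C^{-1}L^{-2N}$, which
$(U,A)$ maps into one set of the covering.

Choose $t\in E$, put $y=X(t)$, and let $f=K(\cdot,y)/\sqrt{K(y,y)}$, which has
norm one in $L^2(\Omega)$. By Proposition \ref{extend} (a),
$$\frac{|f(X(s))|^2}{K(X(s),X(s))}=e^{-D^\Omega(X(s),X(t))}\geq e^{-C_3},
\qquad s\in E .$$
Theorem \ref{key} now gives
$$C^{-1}\big(\log(1/\varepsilon)\big)^{-2N}\leq
\int\frac{|f(x)|^2}{K(x,x)}\,d\nu(x)\leq C\varepsilon^{\frac1{3n}},$$
with $C$ independent of $\varepsilon$. This is false for small $\varepsilon$.
Hence $\gamma$ is constant.
\end{proof}

\end{document}
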